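\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{natbib}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title{The Dubins--Savage inequality, conditional variances and curved boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the largest probability with which a martingale can cross a given
function of its accumulated conditional variance. Dubins and Savage found
this probability for straight lines in 1965. We find it for every concave
boundary, in terms of the solution of a first order differential equation.
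For an arbitrary increasing boundary we determine the logarithm of the least
probability of not crossing to within a factor of two.

We then consider two problems in which the variances are fixed in advance.
When the conditional variances are bounded by a constant, we obtain an exact
bound for every concave sequence of thresholds, attained by independent
two-point variables. When only the unconditional variances are known, we
extend Marshall's one-sided form of Kolmogorov's inequality to arbitrary
thresholds and any number of steps. This bound is also attained.
\end{abstract}

\section{Introduction}

Let $(S_n)_{n\ge0}$ be a martingale started at zero, and let $V_n$ be the sum
of the conditional variances of its first $n$ increments. The sequential form
of the one-sided Chebyshev problem is this:
\begin{quote}
Given a positive increasing function $g$, how large can the probability be
that $S_n\ge g(V_n)$ for some $n$?
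\end{quote}
Two cases are classical. If $g$ equals $a$ and the total variance is limited
to $T$, the answer is Cantelli's bound $T/(T+a^2)$, by the maximal inequality
of \citet{Marshall:60}. The other case is that of a straight line.

\begin{theorem}[\citealp{DubinsSavage:65a}]\label{thm:DS}
For $a,b>0$,
\[
\Pr(S_n\ge a+bV_n\text{ for some }n)\le\frac1{1+ab},
\]
and the right-hand side cannot be replaced by a smaller number.
\end{theorem}

Theorem~\ref{thm:DS} has been extended in several directions, always keeping
the boundary linear: see \citet{Khan:09} for conditional $p$th moments and
\citet{Hajek:14} for a sharp version in continuous time. It is also a
starting point for sequential inference under a variance assumption
\citep{WangRamdas:23}. For that purpose a line has a defect, since the
resulting confidence bound does not approach the mean as data accumulate.
One wants $g(v)/v\to0$, and the natural boundaries are concave.

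Curved boundaries are well understood when the increments have exponential
moments \citep{RobbinsSiegmund:70,Howard:21}. With second moments alone, the
available bounds are really bounds for $|S_n|$. When $V$ is deterministic,
the inequalities of \citet{HajekRenyi:55}, \citet{Chow:60} and
\citet{BirnbaumMarshall:61} show that the crossing probability is at most
$\int_0^\infty g(v)^{-2}dv$. If in addition $g(v)^2-v$ is non-decreasing,
then the extension of Ville's inequality due to \citet{Koolen:26}, applied
to $S_n^2-V_n$, improves this to
\begin{equation}\label{eqn:known}
1-\exp\left(-\int_0^\infty\frac{dv}{g(v)^2}\right).
\end{equation}
Neither bound is sharp for the one-sided problem, even for a line. Exact
crossing probabilities have recently been found by \citet{Storopoli:26} for
sums of indicators measured against their compensators, but we know of no
strictly concave boundary for which the supremum in the variance problem is
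non-trivial and has been determined.

It costs nothing to allow a downward drift and an overestimate of the
variance, so we work with the following class.

\begin{definition}
A pair $(S,V)$ of real sequences with $S_0=V_0=0$, defined on a space with
filtration $(\F_n)$, is \emph{admissible} if for each $n\ge1$ the increment
$X_n=S_n-S_{n-1}$ is integrable and $\F_n$-measurable, $V_n$ is
$\F_{n-1}$-measurable, and
\[
\E(X_n|\F_{n-1})\le0,\qquad \Var(X_n|\F_{n-1})\le V_n-V_{n-1}.
\]
\end{definition}

We can now give the answer for concave boundaries.

\begin{theorem}\label{thm:intro}
Let $g:[0,\infty)\to(0,\infty)$ be continuous and concave, and let $z$ be the
positive solution of $z(v)=g(v)+\int_0^v z(s)^{-1}ds$. Then
\[
\sup\Pr(S_n\ge g(V_n)\text{ for some }n)
=1-\exp\left(-\int_0^\infty\frac{dv}{z(v)^2}\right),
\]
where the supremum is over admissible pairs. It is unchanged if we allow only
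sums of independent centred variables, with $V_n=\Var(S_n)$.
\end{theorem}

The processes which approach the supremum are of a familiar kind. At each
step they either jump exactly to the boundary or retreat a little, as in the
extremal examples for Theorem~\ref{thm:DS} and those of \citet{Hajek:14} and
\citet{Koolen:26}. The function $z$ is the distance to the boundary if no
jump has yet occurred. What has to be shown is that nothing else does better,
and in particular that there is no gain from spending a large amount of
variance in one step. For boundaries which are not concave there can be such
a gain.

We follow the general method of \citet{DubinsSavage:65b}, and look for a
function of the state which is a submartingale for every admissible pair. It
is not necessary to find the value function. It is enough to use a rational
function of the distance to the boundary which is exact along one path, and
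whose coefficients solve linear differential equations. A second choice of
coefficients gives a bound for every increasing $g$, which improves on
\eqref{eqn:known} and contains Cantelli's bound. For general non-concave $g$
we obtain upper and lower bounds only, and the exact value remains open.

Section~\ref{sec:curved} contains these results. In
Section~\ref{sec:fixed} we fix the bounds on the conditional variances in
advance, and find a smaller bound which is attained. In
Section~\ref{sec:marshall} we solve the corresponding problem for
unconditional variances, with no restriction on the thresholds.
Section~\ref{sec:tests} gives two applications to sequential inference.

\section{Crossing Probabilities for Curved Boundaries}\label{sec:curved}

Throughout this section $g:[0,\infty)\to(0,\infty)$ is non-decreasing. (A
positive concave function on $[0,\infty)$ is necessarily non-decreasing.) It
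is convenient to work with the probability of not crossing. For
$T\in(0,\infty]$ let
\[
q_T(g)=\inf\Pr\big(S_n<g(V_n)\text{ for every $n$ such that }V_n\le T\big),
\]
the infimum being over admissible pairs. For each pair these events decrease,
as $T\uparrow\infty$, to the event for $T=\infty$. Hence
$q_T(g)\downarrow q_\infty(g)$.

For $\theta\in[0,1]$ define $z_\theta>0$ and $\Lambda_\theta$ by
\begin{equation}\label{eqn:z}
z_\theta(v)=g(v)+\theta\int_0^v\frac{ds}{z_\theta(s)},\qquad
\Lambda_\theta(T)=\int_0^T\frac{dv}{z_\theta(v)^2}.
\end{equation}
There is exactly one solution, because $u(v)=\int_0^vz_\theta(s)^{-1}ds$ must
solve $u'=1/(g+\theta u)$ with $u(0)=0$, and the right-hand side is bounded
and uniformly Lipschitz in $u\ge0$. The function $z_\theta$ is non-decreasing
and $z_\theta\ge g$.

Theorem~\ref{thm:intro} is contained in the next statement.

\begin{theorem}\label{thm:main}
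\begin{enumerate}
\item[(i)] For every $T\in(0,\infty]$,
\begin{equation}\label{eqn:general}
e^{-2\Lambda_1(T)}\le e^{-\Lambda_{1/2}(T)}\le q_T(g)\le e^{-\Lambda_1(T)}.
\end{equation}
The last inequality remains true if the infimum is restricted to sums of
independent centred variables with $V_n=\Var(S_n)$.
\item[(ii)] Suppose that $g$ is continuous and concave, with right derivative
$g'$. Then for $0<T<\infty$,
\begin{equation}\label{eqn:finite}
q_T(g)\ge\frac{g'(T)z_1(T)}{1+g'(T)z_1(T)}\,e^{-\Lambda_1(T)},
\end{equation}
and
\begin{equation}\label{eqn:exact}
q_\infty(g)=e^{-\Lambda_1(\infty)}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
(i) If $g(v)=a+bv$ with $a,b>0$, then $z_1'=b+1/z_1$, and
\[
\Lambda_1(\infty)=\int_a^\infty\frac{dz}{z(1+bz)}=\log\frac{1+ab}{ab}.
\]
Thus \eqref{eqn:exact} reduces to Theorem~\ref{thm:DS}. The bound
\eqref{eqn:known} corresponds to $\theta=0$.

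\noindent(ii) The equation $u'=1/(u+g)$ is, up to the normalisation of time,
the chordal Loewner equation with driving function $-g$. The derivative of
$u(T)$ with respect to its initial value, at the point $0$, is
$e^{-\Lambda_1(T)}$. So the extremal probability is a boundary derivative of
a Loewner flow. We will not use this description.
\end{remark}

Part (i) decides exactly which boundaries admit a non-trivial bound. The
criterion is the one familiar from the strong law for martingales
\citep{Chow:60}.

\begin{cor}\label{cor:test}
We have $q_\infty(g)>0$ if and only if $\int_0^\infty g(v)^{-2}dv<\infty$.
\end{cor}

\begin{proof}
The condition is sufficient because $z_{1/2}\ge g$. Conversely, if
$q_\infty(g)>0$ then $\Lambda_1(\infty)<\infty$. Since $z_1$ is
non-decreasing, $v/z_1(v)^2\le2\int_{v/2}^vz_1(s)^{-2}ds\to0$. By the
Cauchy--Schwarz inequality,
$z_1(v)-g(v)\le\sqrt{v\Lambda_1(\infty)}=o(z_1(v))$. Hence $g/z_1\to1$, and
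the integral converges.
\end{proof}

Four lemmas are needed for Theorem~\ref{thm:main}. The first is an
application of the second moment method, and is the only place where the
variance assumption is used. For $\alpha\ge1$ and $\beta,\gamma\ge0$ put
\[
\psi_{\alpha,\beta,\gamma}(y)=
\begin{cases}
\left(\alpha+\dfrac\beta y+\dfrac\gamma{y^2}\right)^{-1}&y>0,\\[2mm]
0&y\le0.
\end{cases}
\]
This function takes values in $[0,1]$.

\begin{lemma}\label{lem:step}
If $\E Y\ge m>0$ and $\Var(Y)\le t$, then
\[
\E\psi_{\alpha,\beta,\gamma}(Y)\ge
\left(\alpha+\frac\beta m+\frac{\gamma+\alpha t}{m^2}\right)^{-1}.
\]
\end{lemma}

\begin{proof}
Let $\mu=\E Y^+\ge m$. Since $y\mapsto y^+$ is a contraction,
$\Var(Y^+)\le t$. By the Cauchy--Schwarz inequality,
\begin{align*}
\mu^2&\le\E\psi_{\alpha,\beta,\gamma}(Y)\;
\E(\alpha Y^2+\beta Y+\gamma;\,Y>0)\\
&\le\E\psi_{\alpha,\beta,\gamma}(Y)\;\big(\alpha(\mu^2+t)+\beta\mu+\gamma\big).
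\end{align*}
This is the claim with $\mu$ in place of $m$, and the claimed lower bound is
non-decreasing in $m$.
\end{proof}

Next we let the coefficients depend on $v$. The point of the following lemma
is that an infinitesimal condition takes care of steps of every size.

\begin{lemma}\label{lem:verify}
Let $T<\infty$. Suppose that $g$ and the functions $\alpha\ge1$, $\beta\ge0$,
$\gamma\ge0$ are continuously differentiable on $[0,T]$, and that on this
interval
\begin{equation}\label{eqn:cond}
\alpha'+\frac{\beta'}y+\frac{\gamma'+\alpha-g'\beta}{y^2}
-\frac{2g'\gamma}{y^3}\le0\qquad\text{for all }y>0.
\end{equation}
Then
\[
q_T(g)\ge\left(\alpha(0)+\frac{\beta(0)}{g(0)}
+\frac{\gamma(0)}{g(0)^2}\right)^{-1}.
\]
\end{lemma}

\begin{proof}
Write $Q(v,x)=\psi_{\alpha(v),\beta(v),\gamma(v)}(g(v)-x)$. Fix
$0\le v\le w\le T$ and $x<g(v)$. For $s\in[v,w]$ let $y(s)=g(s)-x>0$ and
\[
R(s)=\alpha(s)+\frac{\beta(s)}{y(s)}+\frac{\gamma(s)+(s-v)\alpha(s)}{y(s)^2}.
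\]
Then $R'(s)$ is the sum of $(s-v)(\alpha/y^2)'(s)$ and the left-hand side of
\eqref{eqn:cond} evaluated at $y=y(s)$. Letting $y\to\infty$ in
\eqref{eqn:cond} shows that $\alpha'\le0$, and $y'=g'\ge0$, so both terms are
non-positive. Hence $R(w)\le R(v)$. If $\E X\le0$ and $\Var(X)\le w-v$, then
Lemma~\ref{lem:step}, with $Y=y(w)-X$, gives
\begin{equation}\label{eqn:sub}
\E Q(w,x+X)\ge\frac1{R(w)}\ge\frac1{R(v)}=Q(v,x).
\end{equation}

Now let $(S,V)$ be admissible, and let
\[
\tau=\inf\{n\ge0:S_n\ge g(V_n)\text{ or }V_{n+1}>T\}.
\]
This is a stopping time since $V$ is predictable, and $V_{n\wedge\tau}\le T$.
On $\{\tau>n\}$ we may apply \eqref{eqn:sub} to the conditional law of
$X_{n+1}$ given $\F_n$, with $(v,w,x)=(V_n,V_{n+1},S_n)$. It follows that
$Z_n=Q(V_{n\wedge\tau},S_{n\wedge\tau})$ is a submartingale with values in
$[0,1]$.

Let $A_n$ be the event that $S_k\ge g(V_k)$ and $V_k\le T$ for some $k\le n$.
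As $V$ is non-decreasing, the first such $k$ is $\tau$, and so $Z_n=0$ on
$A_n$. Therefore $Q(0,0)\le\E Z_n\le1-\Pr(A_n)$, and we let $n\to\infty$.
\end{proof}

For bounds in the other direction we need examples. Given $\zeta>0$ and
$t\ge0$, let $\nu(\zeta,t)$ be the law with mass $t/(\zeta^2+t)$ at $\zeta$
and mass $\zeta^2/(\zeta^2+t)$ at $-t/\zeta$. It has mean zero and variance
$t$.

\begin{lemma}\label{lem:example}
Let $g_k>0$ and $t_k>0$ for $k\ge1$, and define recursively
\begin{equation}\label{eqn:zeta}
\zeta_k=g_k+\sum_{j<k}\frac{t_j}{\zeta_j}.
\end{equation}
If the $X_k$ are independent with laws $\nu(\zeta_k,t_k)$, then for every $N$
\[
\Pr(S_k<g_k\text{ for }1\le k\le N)
=\prod_{k=1}^N\left(1+\frac{t_k}{\zeta_k^2}\right)^{-1}.
\]
\end{lemma}

\begin{proof}
The product is the probability that $X_1,\dots,X_N$ are all negative, in
which case $S_k<0<g_k$ throughout. If instead $X_k$ is the first positive
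increment, then $S_k=\zeta_k-\sum_{j<k}t_j/\zeta_j=g_k$.
\end{proof}

The last lemma allows us to pass to limits in \eqref{eqn:z}.

\begin{lemma}\label{lem:stable}
Let $T<\infty$, $a>0$ and $\theta\in[0,1]$. Suppose that $z,\tilde z\ge a$
are bounded and solve the first equation in \eqref{eqn:z} on $[0,T]$, for
bounded measurable functions $g$ and $\tilde g$ respectively. Then
\[
\int_0^T|z-\tilde z|\,dv\le e^{T/a^2}\int_0^T|g-\tilde g|\,dv.
\]
\end{lemma}

\begin{proof}
With $D(v)=\int_0^v|z-\tilde z|\,ds$ we have $D'\le|g-\tilde g|+a^{-2}D$
almost everywhere. Apply Gronwall's inequality.
\end{proof}

Since $1/z$ and $1/z^2$ are Lipschitz on $[a,\infty)$, the lemma also
controls the integrals of these two functions.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In \eqref{eqn:general} it is enough to take $T<\infty$. We start with the
upper bound. Let $\delta=T/N$ and apply Lemma~\ref{lem:example} with
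$t_k=\delta$ and $g_k=g(k\delta)$, taking $X_k=0$ for $k>N$. Let
$\tilde z=\zeta_k$ on $((k-1)\delta,k\delta]$. Then $\tilde z\ge g(0)$, and
$\tilde z$ solves \eqref{eqn:z} with $\theta=1$ for the function given on the
same interval by
\[
\tilde g(v)=g(k\delta)-\frac{v-(k-1)\delta}{\zeta_k}.
\]
We have $\int_0^T|g-\tilde g|\,dv\le\delta\big(g(T)+T/g(0)\big)$, so by
Lemma~\ref{lem:stable}, as $N\to\infty$,
\[
\sum_{k=1}^N\log\left(1+\frac\delta{\zeta_k^2}\right)
=\int_0^T\frac{dv}{\tilde z(v)^2}+O(\delta)\longrightarrow\Lambda_1(T).
\]
Hence $q_T(g)\le e^{-\Lambda_1(T)}$, and only independent centred increments
were used.

For the lower bounds we make repeated use of one observation, which follows
on multiplying by an integrating factor:
\begin{equation}\label{eqn:sign}
\text{if $u'\le ku$ on $[0,T]$, with $k$ continuous, and $u(T)\ge0$, then
$u\ge0$ on $[0,T]$.}
\end{equation}
We also fix a smooth probability density $\phi$ supported in $(0,1)$.

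Consider the middle inequality in \eqref{eqn:general}. Suppose first that $g$
is smooth, and write $z=z_{1/2}$, so that $z'=g'+1/(2z)$. Take $\beta=0$, and
let $(\alpha,\gamma)$ solve the linear system
\[
\alpha'=-\frac{g'\gamma}{z^3},\qquad\gamma'=\frac{3g'\gamma}z-\alpha,
\qquad\alpha(T)=1,\quad\gamma(T)=0.
\]
Put $\rho=\alpha+\gamma/z^2$. Then
\[
\rho'=\frac{2g'\gamma}{z^3}-\frac\alpha{z^2}
-\frac{2\gamma}{z^3}\left(g'+\frac1{2z}\right)=-\frac\rho{z^2},
\]
so $\rho>0$ and $\rho(0)=e^{\Lambda_{1/2}(T)}$. Next,
$\gamma'=(3g'/z+1/z^2)\gamma-\rho$, and \eqref{eqn:sign} gives $\gamma\ge0$.
Hence $\alpha'\le0$ and $\alpha\ge1$. The left-hand side of \eqref{eqn:cond}
is
\[
-g'\gamma\left(\frac1{z^3}-\frac3{zy^2}+\frac2{y^3}\right)
=-g'\gamma\left(\frac1y-\frac1z\right)^2\left(\frac2y+\frac1z\right)\le0.
\]
As $z(0)=g(0)$, Lemma~\ref{lem:verify} gives $q_T(g)\ge1/\rho(0)$, as
required.

For general $g$, set $g(v)=g(0)$ for $v<0$ and
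$g_\eps(v)=\int g(v-\eps s)\phi(s)\,ds$. This function is smooth and
non-decreasing, $g(0)\le g_\eps\le g$, and $g_\eps\to g$ in $L^1[0,T]$. Since
$q_T(g)\ge q_T(g_\eps)$, the inequality for $g$ follows from
Lemma~\ref{lem:stable}.

To complete part (i) it is enough to show that $D=z_{1/2}-z_1/\sqrt2$ is
non-negative. By \eqref{eqn:z}, $D=G-U$, where
\[
G=\Big(1-\frac1{\sqrt2}\Big)g,\qquad U(v)=\int_0^vkD\,ds,\qquad
k=\frac1{\sqrt2\,z_1z_{1/2}}.
\]
Thus $U'=k(G-U)$ almost everywhere. Since $G$ is positive and non-decreasing,
\[
U(v)=\int_0^vG(s)k(s)\exp\left(-\int_s^vk(r)\,dr\right)ds\le G(v),
\]
and so $D\ge0$.

We come to part (ii). In proving \eqref{eqn:finite} we may assume that
$g'(T)>0$. Again suppose first that $g$ is smooth, and now write $z=z_1$, so
that $z'=g'+1/z$. Take $\gamma=0$, and let $(\alpha,\beta)$ solve the linear
system
\[
\alpha'=-\frac F{z^2},\qquad\beta'=\frac{2F}z,\qquad
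\alpha(T)=1,\quad\beta(T)=\frac1{g'(T)},
\]
where $F=g'\beta-\alpha$. Put $\rho=\alpha+\beta/z$, so that
$F=z'\beta-\rho$. Then
\[
\rho'=\frac{F-z'\beta}{z^2}=-\frac\rho{z^2},
\]
so $\rho>0$ and
\[
\rho(0)=\left(1+\frac1{g'(T)z(T)}\right)e^{\Lambda_1(T)}.
\]
Since $\beta'=(2z'/z)\beta-2\rho/z$, we have $\beta\ge0$ by \eqref{eqn:sign}.
Further $F(T)=0$ and
\[
F'=g''\beta+\left(\frac{2g'}z+\frac1{z^2}\right)F.
\]
Here concavity enters: $g''\beta\le0$, so \eqref{eqn:sign} gives $F\ge0$. In
particular $\alpha\ge1$. The left-hand side of \eqref{eqn:cond} is
\[
-\frac F{z^2}+\frac{2F}{zy}-\frac F{y^2}
=-F\left(\frac1y-\frac1z\right)^2\le0.
\]
Lemma~\ref{lem:verify} gives $q_T(g)\ge1/\rho(0)$, which is
\eqref{eqn:finite}.

If $g$ is only continuous and concave, let $\eta=g(\eps)-g(0)$ and
$g_\eps(v)=\int g(v+\eps s)\phi(s)\,ds-\eta$. This function is smooth,
concave and non-decreasing, and $g-\eta\le g_\eps\le g$. As $\eps\downarrow0$
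we have $\eta\to0$, and $g_\eps'(T)\to g'(T)$ because the right derivative is
right-continuous. By Lemma~\ref{lem:stable} and \eqref{eqn:z}, the values of
$z_1(T)$ and $\Lambda_1(T)$ for $g_\eps$ converge to those for $g$. This
proves \eqref{eqn:finite} in general.

It remains to deduce \eqref{eqn:exact}. If $\Lambda_1(\infty)=\infty$ it
follows from part (i), so suppose that $\Lambda_1(\infty)<\infty$. The
function $z_1$ is locally absolutely continuous, and $(z_1^2)'=2g'z_1+2$
almost everywhere. If $g'z_1$ were bounded for large $v$, then $z_1^2$ would
grow at most linearly, and $\Lambda_1(\infty)$ would be infinite. Hence there
is a sequence $T_j\to\infty$ with $g'(T_j)z_1(T_j)\to\infty$. Along this
sequence \eqref{eqn:finite} gives $q_\infty(g)\ge e^{-\Lambda_1(\infty)}$,
and part (i) gives the reverse inequality.
\end{proof}

We end the section by showing what can happen without concavity. First let
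$g$ be the constant $a$, and let $T$ be finite. Then
$z_\theta(v)^2=a^2+2\theta v$, and for $\theta>0$
\[
\Lambda_\theta(T)=\frac1{2\theta}\log\left(1+\frac{2\theta T}{a^2}\right).
\]
Thus $e^{-\Lambda_{1/2}(T)}=a^2/(a^2+T)$, and a single step with law
$\nu(a,T)$ attains this value. Since $\Lambda_\theta(T)$ is strictly
decreasing in $\theta$, the number $1/2$ in \eqref{eqn:general} cannot be
increased. Since $\Lambda_{1/2}(T)/\Lambda_1(T)\to2$ as $T\to\infty$, the
factor $2$ cannot be reduced.

Now let $g(v)=a+K(v-T)^+$. The same single step shows that
$q_\infty(g)\le a^2/(a^2+T)$. On the other hand $z_1\ge g$, and so
\[
e^{-\Lambda_1(\infty)}\ge\frac a{\sqrt{a^2+2T}}\,e^{-1/(aK)}.
\]
For large $K$ this exceeds $a^2/(a^2+T)$. Hence \eqref{eqn:exact} can fail
for a convex boundary.

\section{An exact bound for a fixed sequence of variances}\label{sec:fixed}

The examples used in Theorem~\ref{thm:main} take very small steps. In
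applications one often knows instead that each conditional variance is at
most $1$, say, and compares $S_n$ with a threshold which depends on $n$. This
leads to a second question:
\begin{quote}
Given positive numbers $t_k$ and $g_k$, what is the largest probability that
$S_k\ge g_k$ for some $k\ge1$, if $(S,V)$ is admissible for
$V_k=t_1+\dots+t_k$?
\end{quote}
The obvious candidate is the random walk of Lemma~\ref{lem:example}. For
$k\ge2$ write
\[
c_k=g_k-g_{k-1},\qquad b_k=c_k/t_k,
\]
so that $b_k$ is the slope of the boundary. With $\zeta_k$ as in
\eqref{eqn:zeta}, let $\xi_k=\zeta_k+t_k/\zeta_k$. This is the distance from
the walk to the boundary after $k$ negative steps, and
$\zeta_k=\xi_{k-1}+c_k$.

\begin{theorem}\label{thm:fixed}
Suppose that $t_1\ge t_2\ge\dots>0$ with $\sum t_k=\infty$, that $g_1>0$, and
that $b_2\ge b_3\ge\dots\ge0$. If $(S,V)$ is admissible for
$V_k=t_1+\dots+t_k$, then
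\begin{equation}\label{eqn:fixed}
\Pr(S_k<g_k\text{ for all }k\ge1)\ge
\prod_{k=1}^\infty\left(1+\frac{t_k}{\zeta_k^2}\right)^{-1}.
\end{equation}
Equality holds when the increments are independent with laws
$\nu(\zeta_k,t_k)$.
\end{theorem}

\begin{remark}
(i) When $t_k=1$ the hypothesis says only that $(g_k)$ is a positive concave
sequence.

\noindent(ii) We will show that, for every $N\ge2$,
\begin{equation}\label{eqn:fixedN}
\Pr(S_k<g_k\text{ for }1\le k\le N)\ge\frac{b_N\xi_N}{1+b_N\xi_N}
\prod_{k=1}^N\left(1+\frac{t_k}{\zeta_k^2}\right)^{-1}.
\end{equation}

\noindent(iii) The theorem improves on Theorem~\ref{thm:DS} even for a line.
For $t_k=1$ and $g_k=1+k$, numerical evaluation of the product gives a
largest crossing probability of about $0.40$, where Theorem~\ref{thm:DS}
gives $1/2$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
The case of equality is Lemma~\ref{lem:example}. To prove \eqref{eqn:fixedN}
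we may assume that $b_N>0$. Set $\alpha_N=1$ and $\beta_N=1/b_N$, and for
$k=N,\dots,2$ define
\[
G_k=\beta_k+\frac{2\alpha_kt_k}{\zeta_k},\qquad
\alpha_{k-1}=\alpha_k+\frac{t_k}{\zeta_k^2}(b_kG_k-\alpha_k),\qquad
\beta_{k-1}=G_k\left(1-\frac{c_k}{\zeta_k}\right)^2.
\]
We claim that
\begin{equation}\label{eqn:inv}
b_kG_k\ge\alpha_k\ge1\qquad(2\le k\le N).
\end{equation}
This is clear for $k=N$. Suppose that it holds for some $k\ge3$. Since
$\zeta_k\ge\xi_{k-1}\ge2\sqrt{t_{k-1}}\ge2\sqrt{t_k}$, the number
$\alpha_{k-1}$ is a convex combination of $\alpha_k$ and $b_kG_k$. Hence
$1\le\alpha_{k-1}\le b_kG_k\le b_{k-1}G_k$, and
\begin{align*}
b_{k-1}G_{k-1}
&=b_{k-1}G_k\left(1-\frac{c_k}{\zeta_k}\right)^2
+\frac{2\alpha_{k-1}c_{k-1}}{\zeta_{k-1}}\\
&\ge\alpha_{k-1}\left(1-\frac{2c_k}{\zeta_k}
+\frac{2c_{k-1}}{\zeta_{k-1}}\right)\ge\alpha_{k-1}.
\end{align*}
The last step uses $c_{k-1}\ge c_k\ge0$ and $\zeta_{k-1}\le\zeta_k$. This
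proves \eqref{eqn:inv}, and it follows that $\alpha_k\ge1$ and $\beta_k\ge0$
for $1\le k\le N$.

Let $2\le k\le N$, $y>0$ and $m=y+c_k$. Then
\begin{multline}\label{eqn:identity}
\alpha_{k-1}+\frac{\beta_{k-1}}y
-\left(\alpha_k+\frac{\beta_k}m+\frac{\alpha_kt_k}{m^2}\right)\\
=\frac{t_k(m-\zeta_k)^2\big[(b_kG_k-\alpha_k)m+c_k\alpha_k\big]}
{y\,m^2\zeta_k^2}.
\end{multline}
To check this, drop the index $k$ and put $B=\alpha t$ and $D=cG-B$. After
multiplication by $ym^2\zeta^2$, each side becomes
\[
Dm^3+(cB-2\zeta D)m^2+(\zeta^2D-2c\zeta B)m+c\zeta^2B.
\]
By \eqref{eqn:inv}, the right-hand side of \eqref{eqn:identity} is
non-negative.

Let $\tau=\inf\{k\ge1:S_k\ge g_k\}$, and for $1\le k\le N$ let
\[
Z_k=\psi_{\alpha_k,\beta_k,0}(g_k-S_k)\,\boldsymbol1_{\{\tau\ge k\}}.
\]
Then $0\le Z_k\le\boldsymbol1_{\{\tau>k\}}$. Let $k\ge2$. On $\{\tau\ge k\}$
we have $y=g_{k-1}-S_{k-1}>0$, and $g_k-S_k$ has conditional mean at least
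$y+c_k$ and conditional variance at most $t_k$. So Lemma~\ref{lem:step} and
\eqref{eqn:identity} give $\E(Z_k|\F_{k-1})\ge Z_{k-1}$ on this event. Off
it, both sides vanish. One more application of Lemma~\ref{lem:step}, to the
first step, gives
\[
\Pr(\tau>N)\ge\E Z_N\ge\E Z_1\ge1/R_1,
\]
where
\[
R_k=\alpha_k+\frac{\beta_k}{\zeta_k}+\frac{\alpha_kt_k}{\zeta_k^2}
=\left(1+\frac{t_k}{\zeta_k^2}\right)
\left(\alpha_k+\frac{\beta_k}{\xi_k}\right).
\]
Taking $y=\xi_{k-1}$ in \eqref{eqn:identity} shows that
$\alpha_{k-1}+\beta_{k-1}/\xi_{k-1}=R_k$. Therefore
\[
R_1=\left(1+\frac1{b_N\xi_N}\right)
\prod_{k=1}^N\left(1+\frac{t_k}{\zeta_k^2}\right),
\]
which proves \eqref{eqn:fixedN}.

If $\sum t_k/\zeta_k^2=\infty$ then \eqref{eqn:fixed} is trivial. Otherwise
it follows from \eqref{eqn:fixedN} once we know that $(b_k\xi_k)$ is
unbounded. Suppose that $b_k\xi_k\le K$ for all $k\ge2$. Then
\[
\xi_k^2-\xi_{k-1}^2=2t_k+\frac{t_k^2}{\zeta_k^2}+c_k(\zeta_k+\xi_{k-1})
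\le\left(2+\frac{t_1}{g_1^2}+2K\right)t_k,
\]
so that $\zeta_k^2\le\xi_k^2\le K'V_k$ for some constant $K'$. Since
$V_k\to\infty$ we have $\sum t_k/V_k=\infty$. Hence
$\sum t_k/\zeta_k^2=\infty$, a contradiction.
\end{proof}

\section{An extension of Marshall's inequality to unequal thresholds}
\label{sec:marshall}

Suppose now that only the unconditional variances are prescribed. A
martingale may then spend all of its variance on those paths which have not
yet crossed, and the answer changes. \citet{Marshall:60} found the sharp
one-sided bound for equal thresholds, and for unequal thresholds when there
are two steps. For the two-sided problem see \citet{BirnbaumMarshall:61}. We
treat any number of steps. As in those papers, the method is to dominate the
indicator of the crossing event by a quadratic function of the path.

Let $g_1,\dots,g_n>0$ and $\sigma_1^2,\dots,\sigma_n^2\ge0$, and put
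$h_k=\min_{k\le j\le n}g_j$. Starting from $h_0=A_0=0$ and $p_0=1$, define
\[
A_k=A_{k-1}+p_{k-1}(h_k-h_{k-1}),\qquad
\frac1{p_k}=\frac1{p_{k-1}}+\frac{\sigma_k^2}{A_k^2}\qquad(1\le k\le n).
\]

\begin{theorem}\label{thm:marshall}
Let $(S_k)_{0\le k\le n}$ be a martingale with $S_0=0$ and
$\E(S_k-S_{k-1})^2=\sigma_k^2$. Then
\[
\Pr(S_k\ge g_k\text{ for some }1\le k\le n)\le1-p_n,
\]
and there is such a martingale for which equality holds.
\end{theorem}

\begin{proof}
We first construct the extremal martingale $S^*$. Let $x_k=h_k-A_k/p_k$, so
that $x_0=0$. The definitions give
\[
h_k-x_{k-1}=\frac{A_k}{p_{k-1}},\qquad x_k=x_{k-1}-\frac{\sigma_k^2}{A_k}.
\]
In particular $x_k\le0$. If $S^*_{k-1}=x_{k-1}$, let the next increment have
law $\nu(A_k/p_{k-1},\sigma_k^2/p_{k-1})$, and otherwise let it be zero. In
the first case the process moves to $x_k$ with probability $p_k/p_{k-1}$, and
otherwise moves to $h_k$, where it remains. Thus $\Pr(S^*_k=x_k)=p_k$, and
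the $k$th increment has variance $\sigma_k^2$. Since $h_k=g_j$ for some
$j\ge k$, every path which leaves the sequence $(x_k)$ reaches one of the
thresholds. The crossing probability is therefore $1-p_n$.

Define $\lambda_n,\dots,\lambda_1$ in turn by
\begin{equation}\label{eqn:lambda}
\sum_{j=k}^n\lambda_j(h_k-x_j)^2=1\qquad(1\le k\le n).
\end{equation}
These numbers are non-negative. Indeed $\lambda_n>0$, and if
$\lambda_j\ge0$ for $j>k$ then, as $x_j\le0<h_k\le h_{k+1}$,
\[
\lambda_k(h_k-x_k)^2=\sum_{j>k}\lambda_j
\big[(h_{k+1}-x_j)^2-(h_k-x_j)^2\big]\ge0.
\]

Let $S$ be any martingale as in the statement, and let $\tau$ be the first
$k\in\{1,\dots,n\}$ with $S_k\ge h_k$, or $\infty$ if there is none. Then
\begin{equation}\label{eqn:pathwise}
\boldsymbol1_{\{\tau\le n\}}\le\sum_{j=1}^n\lambda_j(S_{j\wedge\tau}-x_j)^2,
\end{equation}
because on $\{\tau=k\}$ the terms with $j\ge k$ already sum to at least $1$,
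by \eqref{eqn:lambda}. Now $\E S_{j\wedge\tau}=0$ and
$\E S_{j\wedge\tau}^2\le\sigma_1^2+\dots+\sigma_j^2$, so
\[
\Pr(\tau\le n)\le\sum_{j=1}^n\lambda_j(\sigma_1^2+\dots+\sigma_j^2+x_j^2).
\]
For $S^*$ there is equality in \eqref{eqn:pathwise} on every path, and
$S^*_{j\wedge\tau}=S^*_j$. Hence the last sum equals $1-p_n$. Since
$h_k\le g_k$, the theorem follows.
\end{proof}

\begin{remark}
If every threshold equals $a$, then $A_k=a$ for $k\ge1$, and
$1-p_n=v/(v+a^2)$ with $v=\sum\sigma_k^2$. This is Marshall's inequality.
\end{remark}

\section{Sequential tests and confidence bounds}\label{sec:tests}

Consider first a one-sided test which rejects as soon as a standardised sum
reaches a fixed critical value $c$. By Corollary~\ref{cor:test}, no
non-trivial bound on its error holds over an infinite horizon. For Brownian
motion, the chance of remaining within square root boundaries decays like a
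power of the horizon \citep{Breiman:67}. Theorem~\ref{thm:main} shows that
the decay is still polynomial in the worst case over all martingales, and it
identifies the power.

\begin{cor}
Let $g(v)=c\sqrt{1+v}$ with $c>0$, and let $\kappa=(c+\sqrt{c^2+8})/2$. There
is a constant $K>0$, depending only on $c$, such that for all $0<T<\infty$
\[
K(1+T)^{-1/\kappa^2}\le q_T(g)\le(1+T)^{-1/\kappa^2}.
\]
\end{cor}

\begin{proof}
Write $z_1(v)=\sqrt{1+v}\;w(s)$ with $s=\log(1+v)$. Then $w(0)=c<\kappa$ and
\[
w'=\frac{c-w}2+\frac1w=(\kappa-w)\,\frac{w+2/\kappa}{2w}.
\]
Hence $c\le w\le\kappa$ and $\kappa-w(s)\le(\kappa-c)e^{-s/2}$. It follows
that
\[
\Lambda_1(T)-\frac{\log(1+T)}{\kappa^2}
=\int_0^{\log(1+T)}\left(\frac1{w(s)^2}-\frac1{\kappa^2}\right)ds
\]
is non-negative and bounded. Also $g'z_1=cw/2\ge c^2/2$. Now apply
\eqref{eqn:general} and \eqref{eqn:finite}.
\end{proof}

To obtain boundaries with a prescribed error it is best to read
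\eqref{eqn:z} or \eqref{eqn:zeta} backwards: we choose the distance to the
boundary, and recover the boundary from it. For example, let $Y_1,Y_2,\dots$
be adapted observations with conditional mean $\mu$ and conditional variance
at most $\sigma^2>0$, and let $\bar Y_n$ be the mean of the first $n$ of
them.

\begin{cor}
Let $1/2<p<1$, let $r>0$ satisfy $r^2(1-p)\ge3$, and put
$g_n=rn^p-r^{-1}\sum_{j<n}j^{-p}$. Then
\[
\Pr\left(\mu>\bar Y_n-\frac{\sigma g_n}n\text{ for all }n\ge1\right)
\ge\prod_{k=1}^\infty\left(1+\frac1{r^2k^{2p}}\right)^{-1},
\]
and equality holds for a suitable sequence of independent observations.
\end{cor}

\begin{proof}
We apply Theorem~\ref{thm:fixed} to $X_k=(Y_k-\mu)/\sigma$ with $t_k=1$. The
solution of \eqref{eqn:zeta} is $\zeta_k=rk^p$, and $g_1=r>0$. Further
$g_{k+1}-g_k=f(k)$, where $f(x)=r((x+1)^p-x^p)-r^{-1}x^{-p}$. For $x\ge1$ we
have $(x+1)^{p-2}\ge(2x)^{p-2}\ge x^{-p-1}/3$, and so
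\[
f'(x)\le-rp(1-p)(x+1)^{p-2}+pr^{-1}x^{-p-1}\le0.
\]
Since $f(x)\to0$ as $x\to\infty$, the increments of $(g_k)$ are non-negative
and non-increasing, as required.
\end{proof}

This confidence bound approaches the sample mean at the rate $n^{p-1}$, and
its worst-case coverage is known exactly. The statement concerns the sample
mean itself. Narrower bounds can be obtained from estimators which damp large
observations, as in \citet{WangRamdas:23}.

\end{document}
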